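\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title[Sharp multilinear multiplier theorem on Hardy spaces]{The sharp multilinear H\"ormander multiplier theorem on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B15, 42B25, 42B30, 47H60}
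\keywords{Fourier multipliers, Multilinear operators, Hardy spaces, Besov spaces}

\begin{document}

\begin{abstract}
We find the exact $L^r$-Sobolev regularity under which $m$-linear Fourier multipliers with the natural cancellation map $H^{p_1}\times\cdots\times H^{p_m}$ into $H^p$. The result holds for all $m\ge2$, $1<r<\infty$, and $0<p_1,\dots,p_m\le\infty$ with $1/p=1/p_1+\dots+1/p_m>0$, and the estimate always fails at the critical index. Lee and Park had obtained the estimate for $r=2$, assuming that $m\le3$ or that all $p_\mu\le1$. In a range of indices containing the latter case, we also characterize the Besov conditions that suffice at the critical index.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $m\ge2$. A bounded function $\sigma$ on $(\R^n)^m$ gives rise to the $m$-linear Fourier multiplier operator
\[
T_\sigma(\vec f\,)(x):=\int_{(\R^n)^m}\sigma(\vec\xi\,)\,\wh{f_1}(\xi_1)\cdots\wh{f_m}(\xi_m)\,e^{2\pi i\langle x,\xi_1+\dots+\xi_m\rangle}\,d\vec\xi,
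\]
where $\vec f=(f_1,\dots,f_m)$ and $\wh f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$. Choose $\phi\in C_c^\infty(\R^n)$ with $\int\phi=1$, and put $\phi_l:=2^{ln}\phi(2^l\cdot)$ and $\NN f:=\sup_{l\in\Z}|\phi_l*f|$. The Hardy space $H^p$ is defined by the quasi-norm $\|f\|_{H^p}:=\|\NN f\|_{L^p}$, and it equals $L^p$ for $1<p\le\infty$. Throughout the paper,
\begin{equation}\label{holder}
0<p_1,\dots,p_m\le\infty,\qquad 0<p<\infty,\qquad 1/p=1/p_1+\dots+1/p_m,
\end{equation}
and $f_\mu$ is a Schwartz function in $H^{p_\mu}$.

Let $\wh\Psi$ be a smooth function supported in $\{1/2\le|\vec\xi\,|\le2\}$ with $\sum_{j\in\Z}\wh\Psi(2^{-j}\vec\xi\,)=1$ for $\vec\xi\ne0$. We measure the regularity of $\sigma$ by
\[
\LL_s^r[\sigma]:=\sup_{j\in\Z}\big\|\sigma(2^j\cdot)\wh\Psi\big\|_{L^r_s},\qquad
\BB_s^{r,t}[\sigma]:=\sup_{j\in\Z}\big\|\sigma(2^j\cdot)\wh\Psi\big\|_{B^s_{r,t}},
\]
where $L^r_s$ and $B^s_{r,t}$ are the Sobolev and Besov spaces on $(\R^n)^m$. Multilinear multiplier theorems with Sobolev conditions go back to Tomita \cite{To}. For $r=2$ and the target space $L^p$, the following is known.

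\begin{oldthm}[\cite{LHH}]
Suppose that
\begin{equation}\label{l2cond}
s>\max\Big\{\frac{mn}2,\ \sum_{\mu=1}^m\max\Big\{\frac n{p_\mu},\frac n2\Big\}-\frac n2\Big\}.
\end{equation}
Then $T_\sigma$ is bounded from $H^{p_1}\times\cdots\times H^{p_m}$ to $L^p$, with norm at most $C\LL_s^2[\sigma]$.
\end{oldthm}

For $1<r\le2$, Grafakos and Park \cite{GP} characterized the product-type Sobolev conditions that give such a bound, and Chen, He, Lu, Park, and Zhang \cite{CHLPZ} treated $\LL^r_s$ for $1<p_\mu<\infty$. For $r>2$, the bilinear case is due to Grafakos, He, and Honz\'ik \cite{GHH} and Grafakos and Nguyen \cite{GN}, and the case $p_1=\dots=p_m=2$ to Grafakos, He, Honz\'ik, and Park \cite{GHHP}. Necessary conditions on $s$ are found in \cite{GHH,CHLPZ}. They are non-strict inequalities, apart from the condition $s>\max\{mn/r,\,n/p-n/r'\}$ in \cite{CHLPZ}.

An estimate into $H^p$, $p\le1$, requires the output to have vanishing moments. We impose this in the form
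\begin{equation}\label{cancel}
\int_{\R^n}x^\alpha T_\sigma(\vec f\,)(x)\,dx=0\quad\text{if }|\alpha|\le\frac np-n\text{ and }\wh{f_1},\dots,\wh{f_m}\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation}
The integrals are required to converge absolutely, which is automatic under our sufficient conditions (see Section \ref{sec:trace}). For $p>1$ the condition is empty. Grafakos, Nakamura, Nguyen, and Sawano \cite{GNNS1,GNNS2} proved boundedness into $H^p$ for very smooth symbols with cancellation. The closest results to ours are the following two theorems of Lee and Park.

\begin{oldthm}[\cite{LP1,LP2}]\label{thmB}
Let $p\le1$ and assume \eqref{l2cond}. Suppose that either $m=3$ and $p_1,p_2,p_3<\infty$, or $m$ is arbitrary and $p_1,\dots,p_m\le1$. If the integrals in \eqref{cancel} vanish for all Schwartz inputs with sufficiently many vanishing moments, then $T_\sigma$ is bounded from $H^{p_1}\times\cdots\times H^{p_m}$ to $H^p$, with norm at most $C\LL_s^2[\sigma]$.
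\end{oldthm}

The method of \cite{LP1} also covers $m=2$ and the triple $(p,\infty,\infty)$, but its authors point out that it does not extend to $m\ge4$.

We remove the restrictions on $m$ and $p_\mu$, allow every $1<r<\infty$, and decide all the limiting cases in the Sobolev scale. Put $\rho:=\min\{r,2\}$ and
\[
s_\circ:=\sum_{\mu=1}^m\max\Big\{\frac n{p_\mu},\frac n\rho\Big\}-\min\Big\{\frac np,\frac n{\rho'}\Big\},\qquad
s_*:=\max\Big\{\frac{mn}r,\ s_\circ\Big\}.
\]
For $r=2$, the inequality $s>s_*$ is \eqref{l2cond}.

\begin{theorem}\label{main}
Assume \eqref{holder}, and let $1<r<\infty$ and $s\ge0$. The following statements are equivalent, the implicit constants being independent of $\sigma$ and $\vec f$.
\begin{enumerate}
\item $s>s_*$.
\item For every bounded $\sigma$ satisfying \eqref{cancel},
\[
\|T_\sigma(\vec f\,)\|_{H^p}\lesssim\LL_s^r[\sigma]\prod_{\mu=1}^m\|f_\mu\|_{H^{p_\mu}}.
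\]
\item For every bounded $\sigma$, the same estimate holds with $L^p$ in place of $H^p$.
\end{enumerate}
\end{theorem}

The critical index can nevertheless be reached in the Besov scale, as in the linear theorem of Baernstein and Sawyer \cite{BS}. Let
\[
J:=\{\mu:p_\mu<\rho\},\qquad 1/p_J:=\sum_{\mu\in J}1/p_\mu .
\]

\begin{theorem}\label{endpoint}
Assume \eqref{holder}, and let $1<r\le2$, $s_*>mn/r$, and $0<t\le\infty$. Consider the estimate
\begin{equation}\label{endest}
\|T_\sigma(\vec f\,)\|_X\lesssim\BB_{s_*}^{r,t}[\sigma]\prod_{\mu=1}^m\|f_\mu\|_{H^{p_\mu}}.
\end{equation}
\begin{enumerate}
\item It holds with $X=L^p$ for all bounded $\sigma$ if and only if
\begin{equation}\label{endcond1}
t\le p_J\quad\text{and}\quad p_\mu\ne r\ \text{ for every }\mu.
\end{equation}
\item It holds with $X=H^p$ for all bounded $\sigma$ satisfying \eqref{cancel} if and only if \eqref{endcond1} holds and
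\begin{equation}\label{endcond2}
n/p\notin\Z\quad\text{or}\quad p_\mu>r\ \text{ for some }\mu.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite{LP2}, where $r=2$ and all $p_\mu\le1$, we have $s_*=n/p-n/2$. The $H^p$ estimate holds at this index exactly when $t\le p$ and $n/p\notin\Z$. We do not study Besov endpoints for $r>2$ or $s_*=mn/r$.
\end{remark}

\begin{remark}
For $r\le2$, the implication $(1)\Rightarrow(3)$ of Theorem \ref{main} is not new, since it can be deduced from \cite{GP}. Failure at a critical index was shown in other settings by Slav\'ikov\'a \cite{Sl} (linear multipliers) and in \cite{Pa,GP} (product-type conditions).
\end{remark}

The proof cuts each dyadic piece of the symbol into parts whose kernels are supported at scale $2^\la$, $\la\ge0$, in a way that preserves \eqref{cancel}. The output then becomes a sum of atoms. Their sizes are controlled by local $L^{q_\mu}$ averages of the inputs, and an optimal choice of the $q_\mu$ produces $s_*$.

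Several ingredients are borrowed. Averages of Littlewood--Paley pieces over large cubes, and estimates like Lemma \ref{key}(1), are used in \cite{LHH,CHLPZ}. Inequalities of the type of Lemma \ref{young}, with the exponent $2m/(m-1)$, appear in \cite{KMT,GHHP}. Atoms are summed as in \cite{GK,GNNS1}, and the sequence spaces are those of \cite{FJ}. The correction of moments is modelled on the molecular decomposition of \cite{TW}, and Lemma \ref{key}(2) rests on the stopping time familiar from atomic decompositions.

\subsection*{Notation}
We write $A\lesssim B$ for $A\le CB$ with an inessential constant $C$, and $x_+:=\max\{x,0\}$. When $p\le1$, $N$ denotes the integer part of $n/p-n$. The family of dyadic cubes is $\DD$, and $\DD_j$ consists of those with side length $\ell(Q)=2^{-j}$. The concentric dilate $5Q$ is denoted by $Q^*$. Finally, $\Gamma:=\{\vec\xi:\xi_1+\dots+\xi_m=0\}$.

\section{Preliminaries}

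Let $\MM$ be the Hardy--Littlewood maximal operator and $\MM_\kappa g:=(\MM|g|^\kappa)^{1/\kappa}$. By the Fefferman--Stein inequality, $\MM_\kappa$ is bounded on $L^p(\ell^w)$ if $0<p<\infty$, $0<w\le\infty$, and $0<\kappa<\min\{p,w\}$. Applying it to $b_i\chi_{E_i}$, we obtain
\begin{equation}\label{enlarge}
\|\{b_i\chi_{CQ_i}\}\|_{L^p(\ell^w)}\lesssim\|\{b_i\chi_{E_i}\}\|_{L^p(\ell^w)}
\end{equation}
for fixed $C\ge1$, cubes $Q_i$, and sets $E_i\subset Q_i$ with $|E_i|\ge|Q_i|/2$.

For a nonnegative function $b$ on $\DD$, let $\|b\|_{p,w}:=\|\{b(Q)\chi_Q\}_{Q\in\DD}\|_{L^p(\ell^w)}$ if $p<\infty$, and
\[
\|b\|_{\infty,\infty}:=\sup_Qb(Q),\qquad
\|b\|_{\infty,2}:=\sup_{R\in\DD}\Big(\frac1{|R|}\sum_{Q\subset R}b(Q)^2|Q|\Big)^{1/2}.
\]
Fix nonnegative functions $\wh\theta\in C_c^\infty(\R^n)$ and $\wh\psi\in C_c^\infty(\R^n\setminus\{0\})$ that equal $1$ on $\{|\xi|\le2\}$ and on $\{1/(8m^2)\le|\xi|\le2\}$, respectively. With $\theta_j$ and $\psi_j$ defined like $\phi_j$, set
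\[
\Lambda_j^2f:=\psi_j*f,\qquad\Lambda_j^\infty f:=\theta_j*f.
\]
We use the following standard facts for $0<p<\infty$; see \cite{FJ,St,Tr}. If $w\in\{2,\infty\}$, then
\begin{equation}\label{peetre}
\|b\|_{p,w}\lesssim\|f\|_{H^p},\qquad\text{where }b(P):=\sup_P|\Lambda_j^wf|\ \text{ for }P\in\DD_j.
\end{equation}
If $\wh{F_j}$ is supported in $\{C^{-1}2^j\le|\xi|\le C2^j\}$, then finite sums satisfy
\begin{equation}\label{annuli}
\Big\|\sum_jF_j\Big\|_{H^p}\lesssim\|\{F_j\}\|_{L^p(\ell^2)}.
\end{equation}
Also, $\|F\|_{L^p}\le\|F\|_{H^p}$ for continuous $F$.

Let $\Delta_\la$, $\la\ge0$, be inhomogeneous Littlewood--Paley operators on $\R^{mn}$, with $(\Delta_\la\tau)^\vee$ supported in the ball of radius $2^{\la+1}$ about the origin. Then $\|\tau\|_{B^s_{r,t}}=\|\{2^{\la s}\|\Delta_\la\tau\|_{L^r}\}\|_{\ell^t}$. These spaces are preserved by invertible linear changes of variables and by multiplication by $C_c^\infty$ functions. The usual embeddings \cite{Tr} and the compact support of $\wh\Psi$ give
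\begin{equation}\label{embed}
\BB_s^{\tilde r,\infty}[\sigma]\lesssim\LL_s^r[\sigma]\lesssim\BB_s^{r,\rho}[\sigma],\qquad1<\tilde r\le r<\infty.
\end{equation}

\begin{lemma}[{\cite[Lemma 2.1]{GK}}]\label{GKlemma}
Let $0<p\le1$. For nonnegative integrable functions $h_i$ supported in cubes $Q_i$,
\[
\Big\|\sum_ih_i\Big\|_{L^p}\lesssim\Big\|\sum_i\Big(\frac1{|Q_i|}\int h_i\Big)\chi_{Q_i}\Big\|_{L^p}.
\]
\end{lemma}

The next lemma lets us replace an atom by its size.

\begin{lemma}\label{synth}
Let $2\le u\le\infty$ and $0<p<u$. Suppose that $a_i$ is supported in $Q_i^*$ and $\|a_i\|_{L^u}\le b_i|Q_i|^{1/u}$, where the cubes $Q_i$ may repeat. Then
\begin{equation}\label{synth1}
\|\{a_i\}\|_{L^p(\ell^w)}\lesssim\|\{b_i\chi_{Q_i}\}\|_{L^p(\ell^w)},\qquad w=1,2.
\end{equation}
If, moreover, $p\le1$ and $\int x^\alpha a_i=0$ for $|\alpha|\le N$, then
\begin{equation}\label{synth2}
\Big\|\sum_i\NN a_i\Big\|_{L^p}\lesssim\Big\|\sum_ib_i\chi_{Q_i}\Big\|_{L^p}.
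\end{equation}
\end{lemma}

\begin{proof}
If $p\le w$, apply Lemma \ref{GKlemma} in $L^{p/w}$ to $|a_i|^w$, and then use $w\le u$ and \eqref{enlarge}. If $p>w$, then for $g\ge0$,
\[
\int\sum_i|a_i|^wg\lesssim\int\sum_ib_i^w\chi_{Q_i}\,\MM_{(u/w)'}g,
\]
and $\MM_{(u/w)'}$ is bounded on $L^{(p/w)'}$. This proves \eqref{synth1}, and the proof allows any fixed dilate of $Q_i$ in place of $Q_i^*$.

Under the moment condition, Taylor's formula gives
\[
\NN a_i\lesssim\chi_{CQ_i}\MM a_i+b_i(\MM\chi_{Q_i})^{(n+N+1)/n}
\]
for a large constant $C$. The first terms are summed by \eqref{synth1}, as $\MM$ is bounded on $L^u$. The second terms equal $\MM_\kappa(b_i\chi_{Q_i})$ with $\kappa=n/(n+N+1)<p$, so the Fefferman--Stein inequality applies.
\end{proof}

We also need H\"older's inequality for sequences, including infinite exponents.

\begin{lemma}\label{seqholder}
Assume \eqref{holder}. Let $w_\mu\in\{2,\infty\}$, with $w_\mu=2$ for one or two indices, and let $1/w=\sum_\mu1/w_\mu$. Then $\|\prod_\mu b_\mu\|_{p,w}\lesssim\prod_\mu\|b_\mu\|_{p_\mu,w_\mu}$.
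\end{lemma}

\begin{proof}
Let $E_Q$ be the set of $x\in Q$ such that
\[
\sum_{P\subset Q}b_\mu(P)^2\chi_P(x)\le4\|b_\mu\|_{\infty,2}^2\quad\text{for every $\mu$ with }(p_\mu,w_\mu)=(\infty,2).
\]
Chebyshev's inequality gives $|E_Q|\ge|Q|/2$. For these $\mu$ we have $\sum_Qb_\mu(Q)^2\chi_{E_Q}(x)\le4\|b_\mu\|^2_{\infty,2}$, as one sees by taking the largest cube with $x\in E_Q$ in any finite subsum. Now replace $\chi_Q$ by $\chi_{E_Q}$ using \eqref{enlarge}, and apply the ordinary H\"older inequality in $Q$ and in $x$.
\end{proof}

The last lemma is the only multilinear estimate that we use.

\begin{lemma}\label{young}
Suppose that $1<r<\infty$ and
\begin{equation}\label{adm}
1\le q_1,\dots,q_m\le\rho,\qquad\rho'\le u\le\infty,\qquad\sum_{\mu=1}^m\frac1{q_\mu}=\frac1u+\frac mr.
\end{equation}
Then $\|T_\sigma(\vec g\,)\|_{L^u}\le\|\sigma\|_{L^r}\prod_\mu\|g_\mu\|_{L^{q_\mu}}$ for every Schwartz symbol $\sigma$.
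\end{lemma}

\begin{proof}
Put $q_0:=u'$. For a test function $g_0$, H\"older's inequality gives
\[
\Big|\int T_\sigma(\vec g\,)g_0\Big|\le\|\sigma\|_{L^r}\big(|\wh{g_0}|^{r'}*\cdots*|\wh{g_m}|^{r'}\big)(0)^{1/r'}.
\]
We have $q_\mu'/r'\ge1$ for $0\le\mu\le m$, and $\sum_{\mu=0}^mr'/q_\mu'=m$. By Young's convolution inequality, the last factor is at most $\prod_{\mu=0}^m\|\wh{g_\mu}\|_{L^{q_\mu'}}$. Since all $q_\mu\le2$, the Hausdorff--Young inequality finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{endpoint} : Reduction}

Let $I$ run over the subsets of $\{1,\dots,m\}$ with one or two elements. The open cones
\begin{align*}
\mathcal C_{\{\mu\}}&:=\{\vec\xi:|\xi_\nu|<|\xi_\mu|/(2m)\text{ for all }\nu\ne\mu\},\\
\mathcal C_{\{\mu,\nu\}}&:=\{\vec\xi:|\xi_\mu|,|\xi_\nu|>|\vec\xi\,|/(4m^2)\}
\end{align*}
cover $(\R^n)^m\setminus\{0\}$. Let $\{\Pi_I\}$ be a subordinate smooth partition of unity, homogeneous of degree zero. It is enough to estimate $T_{\sigma\Pi_I}$ for a fixed $I$. We put $w_\mu:=2$ for $\mu\in I$ and $w_\mu:=\infty$ otherwise.

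Whenever $\la\ge0$ and $Q\in\DD$ are given, $j$ denotes the integer with
\[
\ell(Q)=2^{\la-j}.
\]
With this convention, define
\[
A_\la^{q,w}f(Q):=\Big(\frac1{|Q|}\int_{Q^*}|\Lambda_j^wf|^q\Big)^{1/q},\qquad A_{\mu,\la}:=A_\la^{q_\mu,w_\mu}f_\mu.
\]
The positive results reduce to two statements. The first bounds the output in terms of these averages.

\begin{proposition}\label{mainprop}
Assume \eqref{adm} and $u>p$. Let $s>0$, $0<t\le\infty$, and $\BB_s^{r,t}[\sigma]\le1$. Suppose that either $X=L^p$, or else $X=H^p$, $p\le1$, $s>N+n/r$, and \eqref{cancel} holds. Then there are $c_{j,\la}\ge0$ with
\begin{equation}\label{cbound}
\sup_{j\in\Z}\|\{c_{j,\la}\}_{\la\ge0}\|_{\ell^t}\lesssim1
\end{equation}
that have the following property. If $G_\la,H_\la$ are nonnegative functions on $\DD$ such that
\begin{equation}\label{beta}
\beta_\la(Q):=c_{j,\la}2^{\la(mn/r-s)}\prod_{\mu=1}^mA_{\mu,\la}(Q)\le G_\la(Q)+H_\la(Q),
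\end{equation}
then, with $\bar p:=\min\{p,1\}$,
\begin{equation}\label{master}
\|T_{\sigma\Pi_I}(\vec f\,)\|_X\lesssim\Big(\sum_{\la\ge0}\|G_\la\|_{p,2/|I|}^{\bar p}\Big)^{1/\bar p}+\Big\|\sum_{\la\ge0}H_\la\Big\|_{p,1}.
\end{equation}
\end{proposition}

The second statement concerns a single input. Its second part is needed only for Theorem \ref{endpoint}.

\begin{lemma}\label{key}
Let $0<p\le\infty$, $1\le q\le2$, $w\in\{2,\infty\}$, $f\in H^p$, and $\delta:=n(1/p-1/q)_+$.
\begin{enumerate}
\item For every $\epsilon>0$, we have $\|A_\la^{q,w}f\|_{p,w}\lesssim_\epsilon2^{\la(\delta+\epsilon)}\|f\|_{H^p}$.
\item If $p<q$, there are nonnegative $U_\la,V_\la$ with $A_\la^{q,w}f\le U_\la+2^{\la\delta}V_\la$ and
\[
\sup_\la\|U_\la\|_{p,w}\lesssim\|f\|_{H^p},\qquad
\sum_{j\in\Z}\,\sup_\la\sum_{Q\in\DD_{j-\la}}V_\la(Q)^p|Q|\lesssim\|f\|_{H^p}^p.
\]
\end{enumerate}
\end{lemma}

These are proved in Sections \ref{sec:prop} and \ref{sec:key}. We first deduce the estimates in the two theorems. Write $\delta_\mu:=n(1/p_\mu-1/q_\mu)_+$, and note that for $p\le1$,
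\begin{equation}\label{tracecond}
s_*\ge s_\circ\ge n/p-n/\rho'\ge N+n/\rho.
\end{equation}

\subsection{Sufficiency in Theorem \ref{main}}
Let $s>s_*$. By \eqref{embed}, we may lower $r$ and then assume that $\BB_s^{r,\infty}[\sigma]\le1$. We shall do so without changing $\rho$, and find exponents satisfying \eqref{adm}, $u>p$, and
\begin{equation}\label{goal}
mn/r+\delta_1+\dots+\delta_m<s.
\end{equation}

Suppose first that $p<2$. If $r>2m/(m-1)$, replace $r$ by $2m/(m-1)$. This does not affect $s_*$, because $s_\circ\ge(m-1)n/2$. Now
\[
d_0:=m/r+1/\rho'-m/\rho\in[0,1/\rho'].
\]
Let $d_\mu:=(1/p_\mu-1/\rho)_+$ and $d:=d_1+\dots+d_m$, and take
\begin{equation}\label{qchoice}
u:=\rho',\qquad\frac1{q_\mu}:=\frac1\rho+d_0\frac{d_\mu}d,
\end{equation}
where $d_\mu/d$ is read as $1/m$ if $d=0$. Then \eqref{adm} holds and $u\ge2>p$. Moreover, $\sum_\mu\delta_\mu=n(d-d_0)_+$ and $s_\circ=mn/r+n(d-d_0)$. Thus the left-hand side of \eqref{goal} equals $s_*$.

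Suppose next that $p\ge2$, so that all $p_\mu\ge2$. If $r\le2$, take $q_\mu:=r$ and $u:=\infty$. If $r>2$, then $s_*=\max\{mn/r,\,mn/2-n/p\}<mn/2$. We can therefore lower $r$ so that
\[
mn/2-n/p<mn/r<\min\{s,mn/2\},
\]
and take $q_\mu:=2$ and $1/u:=m/2-m/r<1/p$. In both cases \eqref{adm} holds and all $\delta_\mu$ vanish, which gives \eqref{goal}.

By \eqref{tracecond}, Proposition \ref{mainprop} applies to both target spaces. Choose $G_\la:=\beta_\la$ and $H_\la:=0$. Lemmas \ref{seqholder} and \ref{key}(1) yield
\[
\|\beta_\la\|_{p,2/|I|}\lesssim2^{\la(mn/r+\sum_\mu\delta_\mu+m\epsilon-s)}\prod_{\mu=1}^m\|f_\mu\|_{H^{p_\mu}}.
\]
For small $\epsilon$ this decays geometrically in $\la$. Hence (1) implies (2) and (3).

\subsection{Sufficiency in Theorem \ref{endpoint}}
Here $\rho=r$, and $s_*>mn/r$ forces $J\ne\emptyset$ and $d>d_0=1/r'$. Consequently $1/p_J=d+|J|/r>1$, so $p\le p_J<1$. Assume \eqref{endcond1} and use the exponents \eqref{qchoice}. Then
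\[
p_\mu<q_\mu\ \ (\mu\in J),\qquad q_\mu=r<p_\mu\ \ (\mu\notin J),\qquad s_*=\frac{mn}r+\sum_{\mu\in J}\delta_\mu.
\]
Condition \eqref{endcond2} makes one of the inequalities in \eqref{tracecond} strict. After normalizing $\sigma$, we may therefore apply Proposition \ref{mainprop} with $s=s_*$ and $t=p_J$ in either part of the theorem.

Put $\tilde A_{\mu,\la}:=2^{-\la\delta_\mu}A_{\mu,\la}$, so that $\beta_\la=c_{j,\la}\prod_\mu\tilde A_{\mu,\la}$. For $\mu\in J$, take $U_{\mu,\la},V_{\mu,\la}$ from Lemma \ref{key}(2). Replacing $V_{\mu,\la}$ by $\min\{V_{\mu,\la},\tilde A_{\mu,\la}\}$, we may assume that
\[
0\le\tilde A_{\mu,\la}-V_{\mu,\la}\le2^{-\la\delta_\mu}U_{\mu,\la}.
\]
Telescoping the product shows that \eqref{beta} holds with
\[
G_\la:=C\sum_{\nu\in J}2^{-\la\delta_\nu}U_{\nu,\la}\prod_{\mu\ne\nu}\tilde A_{\mu,\la},\qquad
H_\la:=c_{j,\la}\prod_{\mu\in J}V_{\mu,\la}\prod_{\mu\notin J}A_{\mu,\la}.
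\]
Since $\delta_\nu>0$ for $\nu\in J$, Lemmas \ref{seqholder} and \ref{key} give $\|G_\la\|_{p,2/|I|}\lesssim2^{-c\la}\prod_\mu\|f_\mu\|_{H^{p_\mu}}$ for some $c>0$.

For $\mu\notin J$, we have $A_{\mu,\la}(Q)\lesssim\inf_Q\MM_r\MM f_\mu$, and $\MM_r\MM$ is bounded on $L^{p_\mu}$. For $\mu\in J$, put
\[
V_{\mu,\la}^j:=\sum_{Q\in\DD_{j-\la}}V_{\mu,\la}(Q)\chi_Q,\qquad v_{\mu,j}:=\sup_\la\|V^j_{\mu,\la}\|_{L^{p_\mu}},
\]
so that $\|\{v_{\mu,j}\}_j\|_{\ell^{p_\mu}}\lesssim\|f_\mu\|_{H^{p_\mu}}$. H\"older's inequality gives
\[
\Big\|\sum_\la H_\la\Big\|_{p,1}\lesssim\Big\|\sum_{j,\la}c_{j,\la}\prod_{\mu\in J}V^j_{\mu,\la}\Big\|_{L^{p_J}}\prod_{\mu\notin J}\|f_\mu\|_{L^{p_\mu}}.
\]
As $p_J<1$, the first factor on the right is at most
\[
\Big(\sum_j\sum_\la c_{j,\la}^{p_J}\prod_{\mu\in J}v_{\mu,j}^{p_J}\Big)^{1/p_J}\lesssim\prod_{\mu\in J}\|\{v_{\mu,j}\}_j\|_{\ell^{p_\mu}},
\]
by \eqref{cbound} and H\"older's inequality in $j$. Now \eqref{master} implies \eqref{endest}.

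\section{Proof of Proposition \ref{mainprop}}\label{sec:prop}

We use the coordinates $\eta:=\xi_1+\dots+\xi_m$ and $\xi':=(\xi_2,\dots,\xi_m)$, in which $\Gamma=\{\eta=0\}$. Let $\tilde\sigma$ and $\tau_j$ denote the functions $\sigma$ and $\sigma(2^j\cdot)\wh\Psi\Pi_I$ written in these coordinates. Thus $\tau_j$ has compact support and $\|\tau_j\|_{B^s_{r,t}}\lesssim1$. The variables dual to $(\eta,\xi')$ are called $(z,v)$.

\subsection{Traces on $\Gamma$}\label{sec:trace}
Suppose that $p\le1$ and $s>N+n/r$. Bernstein's inequality in $\eta$ gives
\begin{equation}\label{bern}
\sup_\eta\|\partial_\eta^\alpha\Delta_\la\tau(\eta,\cdot)\|_{L^r(\R^{(m-1)n})}\lesssim2^{\la(|\alpha|+n/r)}\|\Delta_\la\tau\|_{L^r}.
\end{equation}
Hence every $\tau\in B^s_{r,t}$ is a $C^N$ function of $\eta$ with values in $L^r(d\xi')$. For $|\alpha|\le N$, the trace $\tr_\alpha\tau:=\partial_\eta^\alpha\tau(0,\cdot)$ equals $\sum_\la\tr_\alpha\Delta_\la\tau$. By localization, $\tr_\alpha\tilde\sigma$ is defined almost everywhere.

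For inputs as in \eqref{cancel},
\[
\wh{T_\sigma(\vec f\,)}(\eta)=\int\tilde\sigma(\eta,\xi')\,\wh{f_1}(\eta-\xi_2-\dots-\xi_m)\prod_{\mu=2}^m\wh{f_\mu}(\xi_\mu)\,d\xi'.
\]
The integrand is a compactly supported element of $B^s_{r,\infty}$, so the integral belongs to $B^s_{\rho,\infty}(\R^n)$. By the Hausdorff--Young inequality, $\int_{|x|\sim2^k}|T_\sigma(\vec f\,)|=O(2^{k(n/\rho-s)})$. The integrals in \eqref{cancel} therefore converge absolutely if $s>N+n/\rho$, as is the case in both theorems.

Now assume \eqref{cancel}. Fix $\zeta'=(\zeta_2,\dots,\zeta_m)$ such that each $\zeta_\mu$ and their sum are nonzero. Let $\wh{f_1}=1$ near $-\zeta_2-\dots-\zeta_m$, and let $\wh{f_\mu}$, $\mu\ge2$, be arbitrary test functions supported sufficiently close to $\zeta_\mu$. Differentiating the last display at $\eta=0$, we get
\[
\int\tr_\alpha\tilde\sigma(\xi')\prod_{\mu=2}^m\wh{f_\mu}(\xi_\mu)\,d\xi'=0,\qquad|\alpha|\le N.
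\]
So $\tr_\alpha\tilde\sigma=0$ almost everywhere near $\zeta'$. The excluded points $\zeta'$ form a null set. Dilation and the Leibniz rule then show that
\begin{equation}\label{tracezero}
\tr_\alpha\tau_j=0\qquad\text{for all }j\in\Z\text{ and }|\alpha|\le N.
\end{equation}

\subsection{A decomposition that preserves cancellation}

\begin{lemma}\label{decomp}
Under the assumptions of Proposition \ref{mainprop}, we can write $\tau_j=\sum_{\la\ge0}\tau_{j,\la}$ in $L^r$, where $K_{j,\la}:=\tau_{j,\la}^\vee$ is smooth and supported in $\{|z|,|v|\le2^{\la+1}\}$, and $c_{j,\la}:=2^{\la s}\|\tau_{j,\la}\|_{L^r}$ satisfies \eqref{cbound}. In the case $X=H^p$, $p\le 1$, we can also arrange that
\begin{equation}\label{kernelmoment}
\int_{\R^n}z^\alpha K_{j,\la}(z,v)\,dz=0\qquad\text{for all }v\text{ and }|\alpha|\le N.
\end{equation}
\end{lemma}

\begin{proof}
Since $\tau_j$ has compact support, $\tau_j^\vee$ is smooth. If $X=L^p$, take $\tau_{j,\la}:=\Delta_\la\tau_j$.

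In the other case, choose $\omega$ such that $\omega^\vee$ is smooth and supported in the unit ball of $\R^n$, and $\omega(\eta)=1+O(|\eta|^{N+1})$ at the origin. Fix $j$. By \eqref{tracezero},
\begin{equation}\label{twosums}
b_{\alpha,\la}:=\sum_{\nu\le\la}\tr_\alpha\Delta_\nu\tau_j=-\sum_{\nu>\la}\tr_\alpha\Delta_\nu\tau_j.
\end{equation}
Define $E_{-1}:=0$ and
\[
E_\la(\eta,\xi'):=\sum_{|\alpha|\le N}\frac{\eta^\alpha}{\alpha!}\,\omega(2^\la\eta)\,b_{\alpha,\la}(\xi'),\qquad
\tau_{j,\la}:=\Delta_\la\tau_j-E_\la+E_{\la-1}.
\]
The first expression in \eqref{twosums} shows that $K_{j,\la}$ is smooth and has the required support. Since $\tr_\alpha E_\la=b_{\alpha,\la}$, we have $\tr_\alpha\tau_{j,\la}=0$, which is \eqref{kernelmoment}. The second expression and \eqref{bern} give
\[
2^{\la s}\|E_\la\|_{L^r}\lesssim\sum_{\nu>\la}2^{-(\nu-\la)(s-N-n/r)}\,2^{\nu s}\|\Delta_\nu\tau_j\|_{L^r}.
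\]
Convolution with a geometrically decaying sequence is bounded on every $\ell^t$, so \eqref{cbound} holds. In particular $E_\la\to0$ in $L^r$, and the sum of the $\tau_{j,\la}$ telescopes to $\tau_j$.
\end{proof}

\subsection{Atoms of the output}
Let $F_j$ be the output of the symbol $\sigma\Pi_I\wh\Psi(2^{-j}\cdot)$ applied to $\vec f$. By dominated convergence, $\sum_jF_j$ converges uniformly to $T_{\sigma\Pi_I}(\vec f\,)$. By Fatou's lemma, it suffices to bound finite sums of the $F_j$ by the right-hand side of \eqref{master}.

In view of the support of $\Pi_I\wh\Psi$, the function $F_j$ is unchanged if each $f_\mu$ is replaced by $\Lambda_j^{w_\mu}f_\mu$. We make this replacement and then insert Lemma \ref{decomp}. The result is
\[
F_j=\sum_{\la\ge0}\ \sum_{Q\in\DD_{j-\la}}a_{\la,Q},
\]
where
\begin{multline*}
a_{\la,Q}(x):=2^{jmn}\int K_{j,\la}\big(2^j(x-y_1),2^j(y_1-y_2),\dots,2^j(y_1-y_m)\big)\\
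\times\chi_Q(y_1)\prod_{\mu=1}^m\Lambda_j^{w_\mu}f_\mu(y_\mu)\,d\vec y.
\end{multline*}
The sum in $Q$ is locally finite. The sum in $\la$ converges uniformly, because the symbols converge in $L^r$ and the inputs are Schwartz functions.

The integrand vanishes unless $x,y_1,\dots,y_m\in Q^*$. Thus $a_{\la,Q}$ is supported in $Q^*$, and Lemma \ref{young} gives
\[
\|a_{\la,Q}\|_{L^u}\le2^{jmn/r}\|\tau_{j,\la}\|_{L^r}\prod_{\mu=1}^m|Q|^{1/q_\mu}A_{\mu,\la}(Q)=\beta_\la(Q)|Q|^{1/u}.
\]
Here we used \eqref{adm} and $2^{jn}|Q|=2^{\la n}$. If $X=H^p$, $p\le1$, then \eqref{kernelmoment} shows that the moments of $a_{\la,Q}$ of order at most $N$ vanish. By \eqref{beta}, we can split $a_{\la,Q}=a'_{\la,Q}+a''_{\la,Q}$ into two scalar multiples of itself, with $L^u$ norms at most $G_\la(Q)|Q|^{1/u}$ and $H_\la(Q)|Q|^{1/u}$.

Suppose that $|I|=2$. Every finite sum of the $F_j$ satisfies
\[
\NN\Big(\sum_jF_j\Big)\le\sum_\la\sum_Q\NN a'_{\la,Q}+\sum_{\la,Q}\NN a''_{\la,Q}.
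\]
If $X=H^p$, $p\le1$, apply \eqref{synth2} to the first term for each $\la$ separately, and to the second term as a whole. Since $\|\cdot\|_{L^p}^{\bar p}$ is subadditive, we obtain \eqref{master}. If $X=L^p$, use absolute values instead of $\NN$, and \eqref{synth1} with $w=1$.

Suppose that $|I|=1$. On $\mathcal C_I$ we have $|\eta|\ge|\vec\xi\,|/(2\sqrt m)$, so \eqref{annuli} applies to the $F_j$. Cubes $Q^*$ of equal size have bounded overlap, and hence
\[
\Big(\sum_j|F_j|^2\Big)^{1/2}\lesssim\sum_\la\Big(\sum_Q|a'_{\la,Q}|^2\Big)^{1/2}+\sum_{\la,Q}|a''_{\la,Q}|.
\]
Now \eqref{synth1}, with $w=2$ for the first term and $w=1$ for the second, gives \eqref{master}. \qed

\section{Proof of Lemma \ref{key}}\label{sec:key}

We abbreviate $A_\la:=A_\la^{q,w}f$. For $p<\infty$, let $b$ be the sequence in \eqref{peetre}.

\subsection{The first assertion}
Let $p<\infty$ and $0<\kappa<\min\{p,q\}$. Since $\ell^\kappa\subset\ell^q$, every $Q\in\DD_{j-\la}$ satisfies
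\begin{align*}
A_\la(Q)&\le2^{-\la n/q}\Big(\sum_{P\in\DD_j,\,P\subset Q^*}b(P)^\kappa\Big)^{1/\kappa}\\
&\lesssim2^{\la n(1/\kappa-1/q)}\inf_Q\MM_\kappa\Big(\sum_{P\in\DD_j}b(P)\chi_P\Big).
\end{align*}
As $\kappa<\min\{p,w\}$, we may apply the Fefferman--Stein inequality and \eqref{peetre}. The claim follows by taking $\kappa$ close to $\min\{p,q\}$.

The case $p=w=\infty$ is obvious. If $p=\infty$ and $w=2$, then $q\le2$ implies that, for $R\in\DD$,
\[
\sum_{Q\subset R}A_\la(Q)^2|Q|\lesssim\sum_{j:\,2^{-j}\le\ell(R)}\int_{R^*}|\psi_j*f|^2\lesssim|R|\,\|f\|_{L^\infty}^2.
\]
The last step is the classical Carleson measure estimate \cite[Chapter IV]{St}.

\subsection{The second assertion}
Let
\[
S(x):=\|\{b(P)\chi_P(x)\}_P\|_{\ell^w},\qquad S_P:=\|\{b(P')\}_{P'\supset P}\|_{\ell^w},\qquad\Omega_k:=\{S>2^k\}.
\]
Below, $(k,W)$ runs over the pairs in which $k\in\Z$ and $W$ is a maximal dyadic cube contained in $\Omega_k$. By \eqref{peetre},
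\begin{equation}\label{levels}
\sum_{(k,W)}2^{kp}|W|\lesssim\|S\|_{L^p}^p\lesssim\|f\|_{H^p}^p.
\end{equation}
Let $\PP_{k,W}$ consist of the dyadic cubes $P\subset W$ with $2^k<S_P\le2^{k+1}$. Since $S\ge S_P$ on $P$, every $P$ with $b(P)\ne0$ belongs to exactly one of these families, and we write $W(P)$ for the corresponding $W$. Cubes with $b(P)=0$ are ignored. By considering the smallest cube in a finite chain, we see that
\begin{equation}\label{stop}
\|\{b(P)\chi_P(x)\}_{P\in\PP_{k,W}}\|_{\ell^w}\le2^{k+1}\qquad\text{for all }x.
\end{equation}

For $Q\in\DD_{j-\la}$, we divide the cubes $P\in\DD_j$ inside $Q$ according to the size of $W(P)$:
\begin{align*}
U_\la^\circ(Q)&:=\Big(2^{-\la n}\sum_{P\in\DD_j:\,P\subset Q\subset W(P)}b(P)^q\Big)^{1/q},\\
V_\la^\circ(Q)&:=2^{-\la n/p}\Big(\sum_{P\in\DD_j:\,W(P)\subsetneq Q}b(P)^q\Big)^{1/q}.
\end{align*}
Let $U_\la(Q)$ and $V_\la(Q)$ be the sums of $U_\la^\circ(Q')$ and $V_\la^\circ(Q')$ over the $5^n$ cubes $Q'\in\DD_{j-\la}$ in $Q^*$. Then $A_\la\le U_\la+2^{\la\delta}V_\la$. By \eqref{enlarge}, it is enough to prove the stated bounds for $U_\la^\circ$ and $V_\la^\circ$.

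We begin with $V_\la^\circ$. A cube $W$ with $2^{jn}|W|\ge1$ contains $2^{jn}|W|$ cubes of $\DD_j$, and it lies in at most one $Q\in\DD_{j-\la}$. Using $p/q<1$ and \eqref{stop}, we get
\[
\sum_{Q\in\DD_{j-\la}}V_\la^\circ(Q)^p|Q|\le\sum_{(k,W):\,2^{jn}|W|\ge1}2^{(k+1)p}|W|\,\big(2^{jn}|W|\big)^{p/q-1}.
\]
The right-hand side does not depend on $\la$. Summing a geometric series in $j$ and applying \eqref{levels} gives the required bound.

We turn to $U_\la^\circ$. If $P\subset Q\subset W(P)$, then $b(P)\le2\inf_QS$. Hence $U_\la^\circ(Q)\le2\inf_QS$, which settles the case $w=\infty$. Let $w=2$, and let $P^{(\la)}$ be the dyadic ancestor of $P$ with side length $2^\la\ell(P)$. Since $q\le2$, H\"older's inequality gives $\sum_QU_\la^\circ(Q)^2\chi_Q\le\sum_{(k,W)}h_{k,W}$, where
\[
h_{k,W}:=\sum_{P\in\PP_{k,W}:\,P^{(\la)}\subset W}2^{-\la n}b(P)^2\chi_{P^{(\la)}}.
\]
This function is supported in $W$, and $\int h_{k,W}\le4^{k+1}|W|$ by \eqref{stop}. As $p<2$,
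\[
\|U_\la^\circ\|_{p,2}^p\le\sum_{(k,W)}|W|^{1-p/2}\Big(\int h_{k,W}\Big)^{p/2}\le\sum_{(k,W)}2^{(k+1)p}|W|.
\]
Another application of \eqref{levels} ends the proof. \qed

\section{Proof of Theorems \ref{main} and \ref{endpoint} : Necessity}

All symbols in this section belong to $C_c^\infty((\R^n)^m\setminus\Gamma)$, so they satisfy \eqref{cancel}. They depend on a large integer $M$, and all implicit constants are independent of $M$. Their Besov norms are estimated by the following observation. If $s>0$ and $\|\partial^\alpha h_\la\|_{L^r}\le c_\la2^{\la(|\alpha|-s)}$ for $|\alpha|\le s+1$, then
\begin{equation}\label{blocks}
\Big\|\sum_{\la\ge0}h_\la\Big\|_{B^s_{r,t}}\lesssim\|\{c_\la\}\|_{\ell^t}.
\end{equation}
Indeed, $2^{\nu s}\|\Delta_\nu h_\la\|_{L^r}\lesssim c_\la2^{-c|\nu-\la|}$ for some $c>0$.

\subsection{The critical Sobolev index and the condition $t\le p_J$}
Let $1<r<\infty$, and suppose that \eqref{endest} holds with $X=L^p$ for all $\sigma\in C_c^\infty((\R^n)^m\setminus\Gamma)$. We shall prove that $t<\rho$, and that $t\le p_J$ if $s_*=s_\circ$ and $J\ne\emptyset$. By \eqref{embed}, the first conclusion rules out both (2) and (3) of Theorem \ref{main} for $s\le s_*$. The second is the condition on $t$ in Theorem \ref{endpoint}.

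We pass to a discrete model. For finitely supported functions $K$ on $(\Z^n)^m$ and $g_\mu$ on $\Z^n$, put
\[
\wh K(\vec\xi\,):=\sum_{\vec y}K(\vec y\,)e^{-2\pi i\langle\vec y,\vec\xi\,\rangle},\qquad
\mathcal T_K(\vec g\,)(x):=\sum_{\vec y}K(\vec y\,)\prod_{\mu=1}^mg_\mu(x-y_\mu).
\]
Suppose that $K=\sum_{\la=1}^MK_\la$, where $K_\la$ is supported in $\{|\vec y\,|\lesssim2^\la\}$ and
\begin{equation}\label{disc0}
\|\wh{K_\la}\|_{L^r([0,1]^{mn})}\lesssim2^{-\la s_*}.
\end{equation}
We claim that
\begin{equation}\label{disc}
\|\mathcal T_K(\vec g\,)\|_{\ell^p}\lesssim M^{1/t}\prod_{\mu=1}^m\|g_\mu\|_{\ell^{p_\mu}}.
\end{equation}

Choose $0\le\wh\varphi\in C_c^\infty((1,3)^n)$ with $\sum_{l\in\Z^n}\wh\varphi(\cdot+l)=1$. Then $\varphi(0)=1$ and $\varphi=0$ on $\Z^n\setminus\{0\}$. Let $\Theta\in C_c^\infty((1/2,4)^{mn})$ equal $1$ on $[1,3]^{mn}$, and set
\[
\sigma:=\Theta\wh K,\qquad f_\mu:=\sum_{z\in\Z^n}g_\mu(z)\varphi(\cdot-z).
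\]
Bernstein's inequality for trigonometric polynomials and \eqref{blocks} give $\BB_{s_*}^{r,t}[\sigma]\lesssim M^{1/t}$. By \eqref{annuli}, $\|f_\mu\|_{H^{p_\mu}}\lesssim\|f_\mu\|_{L^{p_\mu}}\lesssim\|g_\mu\|_{\ell^{p_\mu}}$. The function $F:=T_\sigma(\vec f\,)$ has Fourier support in a fixed ball and equals $\mathcal T_K(\vec g\,)$ on $\Z^n$. The Plancherel--P\'olya inequality $\|F\|_{\ell^p(\Z^n)}\lesssim\|F\|_{L^p}$ \cite[\S1.3.3]{Tr} now yields \eqref{disc}.

Let $B_\la:=\Z^n\cap[2^\la,2^{\la+1})^n$. These sets are disjoint, and $B_\la$ has $2^{\la n}$ elements. Put $\Phi:=1$ if $r\le2$, and $\Phi(x):=e^{\pi i\sqrt2|x|^2}$ if $r>2$. Hardy and Littlewood \cite{HL} proved that, for every real quadratic irrational $a$,
\begin{equation}\label{gauss}
\sup_{\xi\in\R}\Big|\sum_{x=1}^Re^{\pi iax^2+2\pi ix\xi}\Big|\lesssim_aR^{1/2}.
\end{equation}
By translation, the same holds for any $R$ consecutive integers. Using \eqref{gauss} for $r>2$, and the $L^r$ norm of the Dirichlet kernel for $r\le2$, we find that
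\begin{equation}\label{Dnorm}
D_\la(\xi):=\sum_{x\in B_\la}\Phi(x)e^{-2\pi i\langle x,\xi\rangle}\quad\text{satisfies}\quad\|D_\la\|_{L^r([0,1]^n)}\lesssim2^{\la n/\rho'}.
\end{equation}
We shall use the inputs
\[
g_\mu^\circ:=\overline\Phi\sum_{\la=1}^M2^{-\la n/p_\mu}\chi_{B_\la},\qquad\text{for which}\quad\|g_\mu^\circ\|_{\ell^{p_\mu}}=M^{1/p_\mu}.
\]
Set $R:=m^22^{M+1}$. Since $s_\circ<mn/r$ when $J=\emptyset$ and $r\le2$, the following four cases are exhaustive.

\smallskip
\emph{Case 1: $s_*=mn/r$.} Take $K_\la:=2^{-\la mn}\chi_{(B_\la)^m}$, which satisfies \eqref{disc0}, and $g_\mu:=\chi_{[-2R,2R]^n}$. Then $\mathcal T_K(\vec g\,)=M$ on $[-R,R]^n$. So \eqref{disc} gives $t\le1<\rho$.

\smallskip
\emph{Case 2: $s_*=s_\circ$ and $J\ne\emptyset$.} With $k:=m-|J|$, we have $s_*=n(1/p_J+k/\rho-1/\rho')$. For $x\in B_\la$ and $z_\mu\in B_\la$, $\mu\notin J$, consider the point $\vec y$ with $y_\mu=x$ for $\mu\in J$ and $y_\mu=x-z_\mu$ for $\mu\notin J$. Let
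\[
K_\la(\vec y\,):=2^{-\la n(1/p_J+k)}\Phi(x)\prod_{\mu\notin J}\Phi(z_\mu)
\]
at these points, and $K_\la:=0$ elsewhere. Then
\[
\wh{K_\la}(\vec\xi\,)=2^{-\la n(1/p_J+k)}D_\la(\xi_1+\dots+\xi_m)\prod_{\mu\notin J}D_\la(-\xi_\mu).
\]
Integrating first in a variable $\xi_\mu$ with $\mu\in J$, we obtain \eqref{disc0} from \eqref{Dnorm}. Take $g_\mu:=\chi_{\{0\}}$ for $\mu\in J$ and $g_\mu:=g_\mu^\circ$ otherwise. Then $|\mathcal T_K(\vec g\,)|=2^{-\la n/p}$ on $B_\la$, and \eqref{disc} gives $M^{1/p}\lesssim M^{1/t+1/p-1/p_J}$. Hence $t\le p_J<\rho$.

\smallskip
\emph{Case 3: $s_*=s_\circ$, $J=\emptyset$, $r>2$, and $p>2$.} Now $s_*=mn/2-n/p$. By \eqref{Dnorm},
\[
K_\la(\vec y\,):=2^{-\la n(m-1/p)}\prod_{\mu=1}^m(\Phi\chi_{B_\la})(-y_\mu)
\]
satisfies \eqref{disc0}. With $g_\mu:=g_\mu^\circ$, we have $\mathcal T_K(\vec g\,)(0)=M$. So \eqref{disc} gives $t\le p'<2=\rho$.

\smallskip
\emph{Case 4: $s_*=s_\circ$, $J=\emptyset$, $r>2$, and $p\le2$.} Now $s_*=(m-1)n/2$. For $z_1,\dots,z_{m-1}\in B_\la$, consider
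\[
\vec y=\sum_{k=1}^{m-1}(\underbrace{z_k,\dots,z_k}_{k},-kz_k,0,\dots,0).
\]
The summands lie in mutually orthogonal subspaces. Thus $\vec y$ determines the $z_k$, and
\[
\sum_\mu y_\mu=0,\qquad\sum_\mu|y_\mu|^2=\sum_kk(k+1)|z_k|^2.
\]
Let $K_\la(\vec y\,):=2^{-\la n(m-1)}\prod_\mu\Phi(y_\mu)$ at these points, and $K_\la:=0$ elsewhere. Then $2^{\la n(m-1)}\wh{K_\la}$ is a product of $(m-1)n$ sums as in \eqref{gauss}, of length $2^\la$ and with $a=k(k+1)\sqrt2$. This proves \eqref{disc0}.

Take $g_\mu:=\overline\Phi\chi_{[-2R,2R]^n}$. On the support of $K$ we have $\sum_\mu|x-y_\mu|^2=m|x|^2+\sum_\mu|y_\mu|^2$. Therefore $\mathcal T_K(\vec g\,)=M\overline\Phi^{\,m}$ on $[-R,R]^n$, and \eqref{disc} gives $t\le1<\rho$.

\smallskip
Theorem \ref{main} is now proved. For the two remaining conditions in Theorem \ref{endpoint}, fix $\vartheta\in C_c^\infty(\{|\xi|<1/2\})$ with $\vartheta\ge0$ and $\vartheta=1$ on $\{|\xi|\le1/4\}$. As before, $\eta=\xi_1+\dots+\xi_m$.

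\subsection{The condition $p_\mu\ne r$}
Suppose that $p_\nu=r$. We show that \eqref{endest} fails for every $t>0$, already with $X=L^p$. We may assume that $1\in J$. Let $L$ be the set of indices outside $J\cup\{\nu\}$, so that
\[
s_*=n\big(1/p_J+(|L|+1)/r-1/r'\big).
\]
Fix $\zeta\in\R^n$ with $|\zeta|=4m$. For $1\le j\le M$, put $R_j:=2^{M-j}$, $\gamma_j:=2^{jn/r}2^{-Mn(1/p_J-1/r')}$, and
\[
\sigma_j(\vec\xi\,):=\gamma_j\,\vartheta\big(R_j(\eta-|J|2^j\zeta)\big)\,\vartheta(\xi_\nu)\prod_{\mu\in J\setminus\{1\}}\vartheta(2^{-j}\xi_\mu-\zeta)\prod_{\mu\in L}\vartheta(R_j\xi_\mu).
\]
On the support of $\sigma_j$ we have $\eta\ne0$, $|\vec\xi\,|\sim2^j$, and $|2^{-j}\xi_\mu-\zeta|\le m$ for all $\mu\in J$. Moreover,
\[
\|\partial^\alpha[\sigma_j(2^j\cdot)]\|_{L^r}\lesssim\gamma_j2^{M|\alpha|}2^{-Mn(|L|+1)/r}2^{-jn/r}=2^{M(|\alpha|-s_*)}.
\]
By \eqref{blocks}, $\BB_{s_*}^{r,t}[\sum_j\pm\sigma_j]\lesssim1$ for every choice of signs.

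Let $0\le\wh g\in C_c^\infty(\R^n\setminus\{0\})$ equal $1$ on $\{|\xi-\zeta|\le m\}$. Take $f_\nu:=\theta$ and
\[
f_\mu:=\sum_{j=1}^M2^{jn/p_\mu}g(2^j\cdot)\ \ (\mu\in J),\qquad
f_\mu:=\sum_{j=1}^MR_j^{-n/p_\mu}\theta(\cdot/R_j)\ \ (\mu\in L),
\]
except that $f_\mu:=\theta(2^{-M}\cdot)$ if $p_\mu=\infty$. Then $\|f_\mu\|_{H^{p_\mu}}\lesssim M^{1/p_\mu}$ for $\mu\ne\nu$. For $\mu\in J$, this follows from \eqref{annuli} and $\ell^{p_\mu}\subset\ell^2$. For $\mu\in L$, it follows from $p_\mu>1$ and the bound $|f_\mu(x)|\lesssim(1+|x|)^{-n/p_\mu}(1+2^{-M}|x|)^{-1}$. Thus $\prod_\mu\|f_\mu\|_{H^{p_\mu}}\lesssim M^{1/p-1/r}$.

Let $F_j:=T_{\sigma_j}(\vec f\,)$. All the $\wh{f_\mu}$ are nonnegative, so $\wh{F_j}\ge0$. For $\mu\in J$, we have $\wh{f_\mu}(\xi_\mu)\ge2^{jn(1/p_\mu-1)}$ on the support of $\sigma_j$. For $\mu\in L$, we have $\int\wh{f_\mu}\,\vartheta(R_j\cdot)\gtrsim R_j^{-n/p_\mu}$. Integrating in the coordinates $(\eta,\xi')$, we find that
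\[
\int\wh{F_j}\gtrsim\gamma_jR_j^{-n}2^{jn(1/p_J-1)}\prod_{\mu\in L}R_j^{-n/p_\mu}=R_j^{-n/p}.
\]
Since $\wh{F_j}$ is supported in a ball of radius $1/R_j$, it follows that $|F_j(x)|\gtrsim R_j^{-n/p}$ for $|x|\le R_j/10$. The shells $R_j/20<|x|\le R_j/10$ are disjoint, so $\|\{F_j\}\|_{L^p(\ell^2)}\gtrsim M^{1/p}$. On the other hand, \eqref{endest} and Khintchine's inequality would bound this norm by $CM^{1/p-1/r}$. This is impossible for large $M$.

\subsection{The condition \eqref{endcond2}}
Suppose that $n/p\in\Z$ and all $p_\mu\le r$. Then $N=n/p-n$ and $s_*=N+n/r$. With $\eta_1$ the first coordinate of $\eta$, put
\[
G(\eta):=\eta_1^N\big(\vartheta(\eta)-\vartheta(2^M\eta)\big),\qquad\sigma(\vec\xi\,):=G(\eta)\prod_{\mu=2}^m\wh\varphi(\xi_\mu).
\]
This symbol is supported in a fixed compact set that avoids the origin. Applying \eqref{blocks} with the two terms $\la=0$ and $\la=M$, we obtain $\BB_{s_*}^{r,t}[\sigma]\lesssim1$ for every $t>0$.

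Take $f_2=\dots=f_m=\varphi$, and let $\wh{f_1}\in C_c^\infty(\R^n\setminus\{0\})$ equal $1$ on $[-3m,-1/2]^n$. These inputs do not depend on $M$, and $F:=T_\sigma(\vec f\,)$ satisfies $\wh F=cG$ with a fixed $c>0$. Consequently there are constants $C$ and $c'>0$ such that
\[
|\psi_{-k}*F(x)|=c'\,2^{-kn/p}\,|(\partial_1^N\psi)(2^{-k}x)|\qquad\text{for }C\le k\le M-C.
\]
Choose a dyadic shell $E$ on which $\partial_1^N\psi$ does not vanish almost everywhere. The sets $2^kE$ are disjoint, so \eqref{peetre} gives
\[
\|F\|_{H^p}^p\gtrsim\sum_{C\le k\le M-C}\int_{2^kE}|\psi_{-k}*F|^p\gtrsim M.
\]
Thus \eqref{endest} fails for $X=H^p$, and Theorem \ref{endpoint} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BS} A. Baernstein II and E. T. Sawyer, \emph{Embedding and multiplier theorems for $H^p(\R^n)$}, Mem. Amer. Math. Soc. \textbf{53} (1985), no. 318.

\bibitem{CHLPZ} J. Chen, D. He, G. Lu, B. Park, and L. Zhang, \emph{A sharp H\"ormander estimate for multi-parameter and multi-linear Fourier multiplier operators}, arXiv:2306.08462.

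\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{GHH} L. Grafakos, D. He, and P. Honz\'ik, \emph{The H\"ormander multiplier theorem, II: The bilinear local $L^2$ case}, arXiv:1607.02622.

\bibitem{GHHP} L. Grafakos, D. He, P. Honz\'ik, and B. Park, \emph{Initial $L^2\times\cdots\times L^2$ bounds for multilinear operators}, arXiv:2010.15312.

\bibitem{GK} L. Grafakos and N. Kalton, \emph{Multilinear Calder\'on--Zygmund operators on Hardy spaces}, Collect. Math. \textbf{52} (2001), 169--179.

\bibitem{GNNS1} L. Grafakos, S. Nakamura, H. V. Nguyen, and Y. Sawano, \emph{Conditions for boundedness into Hardy spaces}, Math. Nachr. \textbf{292} (2019), 2383--2410.

\bibitem{GNNS2} L. Grafakos, S. Nakamura, H. V. Nguyen, and Y. Sawano, \emph{Multiplier conditions for boundedness into Hardy spaces}, Ann. Inst. Fourier \textbf{71} (2021), 1047--1064.

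\bibitem{GN} L. Grafakos and H. V. Nguyen, \emph{The H\"ormander multiplier theorem, III: The complete bilinear case via interpolation}, arXiv:1607.02617.

\bibitem{GP} L. Grafakos and B. Park, \emph{Characterization of multilinear multipliers in terms of Sobolev space regularity}, arXiv:2003.11739.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of Diophantine approximation, II}, Acta Math. \textbf{37} (1914), 193--239.

\bibitem{KMT} T. Kato, A. Miyachi, and N. Tomita, \emph{Boundedness of multilinear pseudo-differential operators of $S_{0,0}$-type in $L^2$-based amalgam spaces}, J. Math. Soc. Japan \textbf{73} (2021), 351--388.

\bibitem{LHH} J. Lee, Y. Heo, S. Hong, J. B. Lee, B. Park, Y. Park, and C. W. Yang, \emph{The H\"ormander multiplier theorem for $n$-linear operators}, Math. Ann. \textbf{381} (2021), 499--555.

\bibitem{LP1} J. B. Lee and B. Park, \emph{Trilinear Fourier multipliers on Hardy spaces}, arXiv:2107.00225.

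\bibitem{LP2} J. B. Lee and B. Park, \emph{On the boundedness of multilinear Fourier multipliers on Hardy spaces}, arXiv:2202.11901.

\bibitem{Pa} B. Park, \emph{On the failure of multilinear multiplier theorem with endpoint smoothness conditions}, arXiv:1912.03873.

\bibitem{Sl} L. Slav\'ikov\'a, \emph{On the failure of the H\"ormander multiplier theorem in a limiting case}, arXiv:1805.09907.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{TW} M. H. Taibleson and G. Weiss, \emph{The molecular characterization of certain Hardy spaces}, Ast\'erisque \textbf{77} (1980), 67--149.

\bibitem{To} N. Tomita, \emph{A H\"ormander type multiplier theorem for multilinear operators}, J. Funct. Anal. \textbf{259} (2010), 2028--2044.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

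\end{thebibliography}

\end{document}
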